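\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\BH}{\mathfrak{B}}

\title{\textbf{Dynamical horizons in the interior of\\ Schwarzschild and Kerr black holes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that the Schwarzschild black hole and the slowly rotating Kerr black holes contain dynamical horizons. This disproves the expectation of Ashtekar and Krishnan that stationary black holes contain none, and it settles the case of transient horizons left open by Ashtekar and Galloway. In Schwarzschild spacetime of fixed mass, the leaves of such horizons can have arbitrarily large area. We also show that every rotating subextremal Kerr black hole contains a timelike dynamical horizon segment, and that axisymmetric spacelike ones cease to exist close to extremality.
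\end{abstract}

\tableofcontents

\section{Introduction}

A spacelike hypersurface is called a \emph{dynamical horizon} if it is foliated by closed marginally trapped surfaces. On such a surface, the expansion $\Theta_\ell$ of one future null normal vanishes and the expansion $\Theta_n$ of the other is negative.

Dynamical horizons were introduced by Ashtekar--Krishnan \cite{AK03}, following Hayward's trapping horizons \cite{Hay94}, to describe a growing black hole without reference to null infinity. The area of the leaves is strictly increasing, and a balance law attributes the increase to the energy of the matter and gravitational waves crossing the horizon. For this reason they are widely used in numerical relativity and in black hole thermodynamics; see the review \cite{AK25a}. Examples are known in spherical symmetry with matter \cite{AK03,BI06} and in the collapse of gravitational waves \cite{An20}. A local existence theory was developed by Andersson--Mars--Simon \cite{AMS05,AMS08}.

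Since the notion is meant to detect growth, its definition came with the expectation that stationary black holes do not admit dynamical horizons \cite[Section II.A]{AK03}. Several results point in this direction. Mars--Senovilla \cite{MS03} excluded marginally trapped surfaces from regions with a timelike Killing field; see also \cite{CM08}. Ashtekar--Galloway \cite[Theorem 6.1]{AG05} excluded, under natural hypotheses, dynamical horizons asymptotic to the event horizon of a stationary black hole. They pointed out that this leaves open the existence of \emph{transient} ones, which are not asymptotic to it. More recently, Ashtekar--Krishnan \cite{AK25a} widened the notion to \emph{dynamical horizon segments}, which may be timelike. In \cite{AK25b} they show that there is no causal Killing field near such a segment, and conclude that generically the only Killing fields are rotations preserving the leaves. The degenerate examples of Senovilla \cite{Sen03} lie in spacetimes without trapped regions.

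To our knowledge, the question has remained undecided for the interior of Schwarzschild and Kerr, where the stationary Killing field is spacelike. Numerical studies have found many surfaces with $\Theta_\ell=0$ inside exact black hole solutions, including self-intersecting spheres \cite{BHM20} and tori \cite{SNM23}. These were found to be unstable within their slices and are not regarded as horizons; see \cite{BCM23,BCO26}. Here we show that transient dynamical horizons do exist, already in Schwarzschild, and we study how their existence depends on the rotation.

\subsection{Outline of the results}

Let $(\BH_{m,a},\g)$ be the black hole region $\{r_-<r<r_+\}$ of the Kerr spacetime with parameters $|a|<m$, where $r_\pm=m\pm\sqrt{m^2-a^2}$. The case $a=0$ is the Schwarzschild interior. We use the following vacuum versions of the definitions in \cite{AK03,AK25a}, with spherical leaves throughout.

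\begin{definition}[\textbf{Dynamical horizon}]
An embedded spacelike $2$-sphere is \emph{marginally trapped} if its future null normals $\ell,n$ satisfy $\Theta_\ell=0$ and $\Theta_n<0$. Let $\mathcal H$ be a connected hypersurface foliated by marginally trapped spheres. It is a \emph{dynamical horizon} if it is spacelike. It is a \emph{dynamical horizon segment} if it is spacelike or timelike and the shear of $\ell$ does not vanish identically on any leaf. It is \emph{axisymmetric} if every leaf is invariant under the flow of $\partial_\varphi$.
\end{definition}

\begin{theorem}[\textbf{Main Theorem}]\label{thm:main}
There are constants $0<\alpha_0\le\alpha_1<1$ such that the following hold for $|a|<m$.
\begin{itemize}
\item[(i)] If $|a|<\alpha_0m$, then $\BH_{m,a}$ contains an axisymmetric dynamical horizon.
\item[(ii)] If $a\neq0$, then $\BH_{m,a}$ contains a timelike dynamical horizon segment.
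\item[(iii)] If $|a|>\alpha_1m$, then $\BH_{m,a}$ contains no axisymmetric dynamical horizon.
\end{itemize}
\end{theorem}

All the dynamical horizons that we construct have non-trivial shear on each leaf, which gives the following consequence.

\begin{corollary}\label{cor:main}
Every subextremal Kerr black hole contains a dynamical horizon segment.
\end{corollary}

Part $(i)$ is obtained by perturbing the non-rotating case, in which we can say more.

\begin{theorem}[\textbf{Dynamical horizons in Schwarzschild}]\label{thm:schw}
Fix $m>0$. In $\BH_{m,0}$ the following hold.
\begin{itemize}
\item[(i)] Every point with $r\le m/2$ lies on a dynamical horizon.
\item[(ii)] For some $r_*>0$ there is an acausal axisymmetric dynamical horizon with exactly one leaf in each slice $\{r=r_0\}$, $0<r_0<r_*$.
\item[(iii)] For every $\mathcal A>0$ there is a dynamical horizon all of whose leaves have area larger than $\mathcal A$.
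\end{itemize}
\end{theorem}

The balance law of \cite{AK03} therefore assigns a positive flux of gravitational wave energy to hypersurfaces of exact Schwarzschild spacetime. By $(iii)$, the area of a leaf of a dynamical horizon is not bounded by $16\pi m^2$, nor by any other function of the mass. This does not conflict with the Penrose inequality, because our leaves are null-homologous and lie behind the event horizon. The leaves are not preserved by $\partial_t$, so the genericity proviso in \cite{AK25b} cannot be dropped.

Our dynamical horizons are also \emph{outer} in Hayward's sense: $\Theta_\ell$ strictly decreases along a suitable positive multiple of $n$. The stronger requirement of nowhere vanishing shear, used in \cite{AG05}, cannot be met by any sphere in vacuum, since a trace-free symmetric tensor on $\mathbb S^2$ has zeros. We do not compute $\alpha_0$ and $\alpha_1$, and we do not decide whether near-extremal black holes contain non-axisymmetric dynamical horizons.

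The proofs rest on one reduction. For an axisymmetric surface, $\Theta_\ell=0$ is a system of ordinary differential equations in which the slope $h$ of the meridian in the time direction is free, and $\Theta_n<0$ is an upper bound on $\dot h$. Taking $h=0$ yields a marginally trapped sphere in each slice of constant radius $r<m$. The idea of searching in the slices of a contracting cosmology appears in Flores--Haesen--Ortega \cite{FHO10}. Near the Schwarzschild singularity, these spheres shrink faster than light. For large areas, we join two of their polar caps by a long neck in a cone $\{\theta=\mathrm{const}\}$, where the system has a first integral and an equilibrium. Near extremality, we show that each pole of an axisymmetric sphere with $\Theta_\ell=0$ is the centre of a cap modelled on more than half of the extremal horizon, whatever $h$ is. Two such caps cannot lie on a leaf of a dynamical horizon.

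\medskip
\noindent\textbf{Structure of the work.}
Section~\ref{sec:setup} contains the facts on the stability operator and the reduced equations, whose derivation is postponed to Appendix~\ref{app}. Section~\ref{sec:spheres} treats the spheres of constant radius, and Section~\ref{sec:large} those of large area. Section~\ref{sec:kerr} establishes two instability results for rotating black holes and ends with the proofs of the statements above.

\section{Setup and preliminary results}\label{sec:setup}

\subsection{Marginally trapped spheres and their stability}

Let $S$ be a spacelike sphere with Gauss curvature $K$ in a vacuum spacetime, and normalize its future null normals by $\g(\ell,n)=-2$. For tangent vectors $X,Y$ set
\[
\chi(X,Y)=\g(\nabla_X\ell,Y),\qquad \zeta(X)=-\tfrac12\,\g(\nabla_X\ell,n).
\]
Suppose that $\Theta_\ell=\operatorname{tr}\chi=0$, so that $\chi$ is the shear. A normal variation $V=v\ell-\frac u2n$ has $\g(V,V)=2uv$, and by \cite[Section 3]{AMS08}
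\begin{equation}\label{eq:variation}
\delta_V\Theta_\ell=Lu-|\chi|^2v,\qquad
Lu:=-\Delta_Su+2\zeta(\nabla u)+\big(K-|\zeta|^2+\operatorname{div}\zeta\big)u .
\end{equation}
We recall the following from \cite[Section 4]{AMS08}. The operator $L$ has a real \emph{principal eigenvalue} $\lambda(S)$, shared with its adjoint, and both have a positive eigenfunction for it. If $\lambda(S)>0$, then $L:C^{2,\alpha}\to C^{0,\alpha}$ is invertible, and $Lu\ge0$, $Lu\not\equiv0$ imply $u>0$. The same facts hold after adding a potential to $L$.

The next lemma is a variant of results in \cite{AMS05,AMS08}. The device of tuning the direction of variation until the principal eigenvalue vanishes is used by Senovilla \cite{Sen12}.

\begin{lemma}\label{lem:tubes}
Let $S$ be a marginally trapped sphere in a vacuum spacetime.
\begin{itemize}
\item[(i)] If $S$ is a leaf of a dynamical horizon, then $\lambda(S)\ge0$, with strict inequality if $\chi\not\equiv0$.
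\item[(ii)] If $\lambda(S)>0$ and $\chi\not\equiv0$, then $S$ is a leaf of a dynamical horizon.
\item[(iii)] If $\lambda(S)<0$ and $\chi\ne0$ almost everywhere, then $S$ is a leaf of a timelike dynamical horizon segment.
\end{itemize}
\end{lemma}

\begin{proof}
In $(i)$, the foliation provides $u,v>0$ with $Lu=|\chi|^2v$. It suffices to integrate this against the positive eigenfunction of the adjoint.

In $(ii)$, take $v=1$, $u=L^{-1}|\chi|^2>0$ and $c=0$.

In $(iii)$, let $\lambda_c$ be the principal eigenvalue of $L+c|\chi|^2$, which is continuous in $c$. Since $\int uLu=\int|\nabla u|^2+(K-|\zeta|^2)u^2$, it is at least the first eigenvalue of $-\Delta_S+K-|\zeta|^2+c|\chi|^2$. The latter tends to $+\infty$ with $c$, by Rellich's theorem and the assumption on $\chi$. So $\lambda_{c_0}=0$ for some $c_0>0$. Take $u>0$ to be the corresponding eigenfunction, set $v=-c_0u$, and fix $c$ with $\lambda_c>0$.

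In both cases $\delta_V\Theta_\ell=0$, with $V$ spacelike in $(ii)$ and timelike in $(iii)$. Consider the surfaces $\exp\big(\epsilon V-w(c\ell+\frac12n)\big)$ for small $\epsilon\in\mathbb R$ and $w\in C^{2,\alpha}(S)$. The derivative of their expansion in $w$ at the origin is the invertible operator $L+c|\chi|^2$. The implicit function theorem and elliptic regularity give a smooth family $w=O(\epsilon^2)$ with $\Theta_\ell=0$. These surfaces foliate a hypersurface tangent to $V$ along $S$, and all the remaining conditions are open.
\end{proof}

\subsection{Axisymmetric surfaces in the Kerr interior}

Set $b=\sqrt{m^2-a^2}$ and write the Boyer--Lindquist radius as $r=m+b\cos\eta$, as in the colliding wave picture of the interior \cite{CX86}. Then $\eta\in(0,\pi)$ increases to the future, and
\[
\g=\Sigma\,(-\dd\eta^2+\dd\theta^2)+\frac{R^2}{\rho^2}\,\dd t^2+\rho^2\Big(\dd\varphi-\frac{2mar}{A}\dd t\Big)^2,
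\]
where
\[
\Sigma=r^2+a^2\cos^2\theta,\quad A=(r^2+a^2)^2+a^2R^2,\quad R=b\sin\eta\sin\theta,\quad \rho^2=\frac{A\sin^2\theta}{\Sigma}.
\]
The maps $\theta\mapsto\pi-\theta$ and $(t,\varphi)\mapsto(-t,-\varphi)$ are isometries preserving the time orientation. The twist potential of $\partial_\varphi$ is (see e.g.\ \cite{Dai06})
\begin{equation}\label{eq:twist}
\omega=2ma(\cos^3\theta-3\cos\theta)-\frac{2ma^3\cos\theta\sin^4\theta}{\Sigma}.
\end{equation}
Following Geroch \cite{Ger71}, we endow the space of orbits of $\partial_\varphi$ with $\rho^2$ times the quotient metric:
\[
\gamma=E^2(-\dd\eta^2+\dd\theta^2)+R^2\dd t^2,\qquad E=\sqrt A\,\sin\theta .
\]
Let $e_0=\partial_\eta/E$, $e_1=\partial_\theta/E$ and $e_2=\partial_t/R$, and define
\[
G=\frac RE,\qquad p=-\partial_\eta\log R=-\cot\eta,\qquad q=-\partial_\eta\log E=Q\sin\eta,
\]
so that
\begin{equation}\label{eq:Q}
Q=\frac bA\Big(2r(r^2+a^2)+(m-r)a^2\sin^2\theta\Big).
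\end{equation}
Both $p$ and $q$ are positive for $r<m$. In Schwarzschild, $\rho=r\sin\theta$ and $q=2\tan\frac\eta2$.

\medskip
\noindent\textbf{The reduced equations.}
Away from the axis, an axisymmetric spacelike surface projects to a spacelike curve in the orbit space, its \emph{meridian}. After scaling $\ell$ and orienting the curve, we can write $\ell$ and the $\gamma$-unit tangent $T$ as
\[
\ell=\rho\,k,\qquad k=e_0+ye_1+ze_2,\qquad T=T_0+hk,\qquad T_0=ze_1-ye_2,
\]
where $y=\sin\psi$, $z=\cos\psi$, and $\psi,h$ are functions on the curve. We use the parameter $\sigma$ with velocity $ET$. If $s$ is the $\g$-arclength, then $\dd s=\sqrt\Sigma\,\dd\sigma$. Dots denote $\dd/\dd\sigma$ and primes denote $\dd/\dd s$. Thus
\begin{equation}\label{eq:curve}
\dot\eta=h,\qquad\dot\theta=z+hy,\qquad G\,\dot t=hz-y .
\end{equation}
The area element is $E\,\dd\sigma\,\dd\varphi$, and $K=-\rho''/\rho$.

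\begin{lemma}\label{lem:ode}
The condition $\Theta_\ell=0$ is equivalent to
\begin{equation}\label{eq:psi}
\dot\psi=py^2+qz^2-y\cot\theta+hz\Big((q-p)y-\frac{\partial_\theta A}{2A}\Big).
\end{equation}
If it holds, then $\Theta_n<0$ is equivalent to
\begin{equation}\label{eq:future}
\dot h<q(z+hy)^2+p(hz-y)^2-h(z+hy)\,\partial_\theta\log E ,
\end{equation}
and, with $\mathcal D=\partial_\eta+y\,\partial_\theta$,
\begin{equation}\label{eq:shear}
\tfrac12\Sigma\,|\chi|^2=(\mathcal D\log\rho)^2+\frac{(\mathcal D\omega)^2}{4\rho^4}.
\end{equation}
Moreover $\zeta=\dd\kappa+\zeta^\perp$, where $\kappa$ is an invariant function and $\zeta^\perp$ is dual to a multiple of $\partial_\varphi$ of length $\varpi=|\omega'|/(2\rho^2)$. If $h\equiv0$, then $\dot\kappa=(p-q)yz$.
\end{lemma}

The proof is given in Appendix~\ref{app}. For $h=0$ and for $h=-\cot\psi$, the system \eqref{eq:curve}--\eqref{eq:psi} is invariant under $(\sigma,t,\psi)\mapsto(-\sigma,-t,\pi-\psi)$. Hence a solution that reaches $\psi=\pi/2$ continues smoothly as its own reflection in $t$. We call the orbit where this happens the \emph{equator}, and we place it at $t=0$.

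\medskip
\noindent\textbf{Two criteria for the sign of $\lambda$.}
An axisymmetric sphere $S$ meets the axis at two poles. Suppose that $\Theta_\ell=0$. For invariant functions $f$ we have, as in \cite{JRD11},
\begin{equation}\label{eq:conjugate}
L(e^\kappa f)=e^\kappa\big(-\Delta_Sf+(K-\varpi^2)f\big).
\end{equation}
The ground state of the self-adjoint operator on the right is invariant and positive. So $\lambda(S)$ is the bottom of the spectrum of the form $\mathcal Q(f)=\int(\rho f'^2-\rho''f^2-\rho\varpi^2f^2)\,\dd s$.

For a \emph{cap} $D=\{0\le s\le s_0\}$, with $s$ measured from a pole, and a Lipschitz function $f$, define
\begin{equation}\label{eq:I}
\begin{split}
I_D(f)&=\int_0^{s_0}\big(\rho f'^2-\rho''f^2-\rho\varpi^2f^2\big)\,\dd s+(\rho'f^2)(s_0)\\
&=f(0)^2+\int_0^{s_0}\Big[\big((\rho f)'\big)^2-\Big(\frac{\rho'^2}{\rho^2}+\varpi^2\Big)(\rho f)^2\Big]\frac{\dd s}\rho .
\end{split}
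\end{equation}
We call the cap \emph{negative} if $I_D(f)<0$ for some $f$.

\begin{lemma}\label{lem:criteria}
Let $S$ be an axisymmetric sphere with $\Theta_\ell=0$.
\begin{itemize}
\item[(i)] If $S$ contains two disjoint negative caps, then $\lambda(S)<0$.
\item[(ii)] Let $a=0$, and let $S$ be symmetric about an equator $\{s=s_*\}$. If a Lipschitz function $X$ on $[0,s_*]$ satisfies
\[
X(0)=1,\qquad \rho X'+(X-\rho')^2\le0,\qquad X(s_*)>0,
\]
then $\lambda(S)>0$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ If one of the two test functions vanishes at the boundary of its cap, extend it by zero. Otherwise rescale both so that $\rho f=1$ at the boundaries, and set $f=1/\rho$ in between. Then $\mathcal Q(f)$ is the sum of $I_{D_1}(f)$, $I_{D_2}(f)$ and the second integral in \eqref{eq:I} taken between the caps. That integral is non-positive, so $\mathcal Q(f)<0$.

$(ii)$ The ground state $f>0$ is even and $\rho'(s_*)=0$. Hence $\mathcal Q(f)=2I_D(f)$ for $D=\{s\le s_*\}$. Integrating $(Xf^2)'$ and completing the square, we get
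\[
I_D(f)=(Xf^2)(s_*)+\int_0^{s_*}\Big[\rho\Big(f'-\frac{X-\rho'}{\rho}f\Big)^2-\Big(X'+\frac{(X-\rho')^2}\rho\Big)f^2\Big]\dd s>0 .\qedhere
\]
\end{proof}

\section{Marginally trapped spheres of constant radius}\label{sec:spheres}

For $h=0$ and $z>0$, equation \eqref{eq:psi} becomes
\begin{equation}\label{eq:riccati}
y_\theta+y\cot\theta=py^2+q(1-y^2),\qquad y(0)=0 .
\end{equation}
Its integrated form $y=\frac1{\sin\theta}\int_0^\theta\big(py^2+q(1-y^2)\big)\sin\vartheta\,\dd\vartheta$ is a contraction on small holomorphic functions near $\theta=0$. So there is a unique solution, which is odd and analytic and depends analytically on parameters. The same applies to the rescaled versions of \eqref{eq:riccati} used below.

\begin{proposition}\label{prop:spheres}
For $|a|<m$ and $r\in(r_-,m)$, the solution of \eqref{eq:riccati} reaches the value $1$ at a first angle $\theta_1<\pi$, and $y_\theta(\theta_1)>0$. It generates a marginally trapped sphere $S_r$ in the slice of radius $r$, which depends smoothly on $(r,a)$.
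\end{proposition}

\begin{proof}
As long as $0\le y\le1$, the function $y\sin\theta$ is strictly increasing. Hence $y$ is positive and reaches $1$ before $\theta=\pi$. If $y_\theta(\theta_1)=0$, differentiating \eqref{eq:riccati} gives $y_{\theta\theta}(\theta_1)=\sin^{-2}\theta_1>0$. Then $y>1$ just before $\theta_1$, which is impossible.

It follows that $\dd\sigma=\dd\theta/z$ is integrable, so $\psi$ reaches $\pi/2$ at finite $\sigma$. We reflect there. The resulting sphere is embedded because $t$ is strictly monotone along the meridian. It is smooth at the poles because $t_\theta=-y/(Gz)$ is odd and analytic. Finally, the computation of \eqref{eq:future} gives $\Theta_n=-2\Sigma^{-1/2}(qz^2+py^2)<0$, also at the poles by continuity.
\end{proof}

In the rest of this section $a=0$.

\begin{lemma}\label{lem:convex}
For $r<m$ the shear of $S_r$ is non-zero at the equator. For $r\le m/2$ we have $K>0$, and hence $\lambda(S_r)>0$.
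\end{lemma}

\begin{proof}
At the equator $\dot\psi=p-\cot\theta>0$. Since $\tan\frac\eta2=p+\frac1{\sin\eta}$, we find
\begin{equation}\label{eq:equator}
\mathcal D\log\rho=\cot\theta-\tan\tfrac\eta2<0 .
\end{equation}
Next, $y_\theta(0)=q/2>1$, and $y_{\theta\theta}=y/\sin^2\theta>0$ at any zero of $y_\theta$. So $y_\theta$ has no first zero and is positive.

If $r\le m/2$, then $\eta\ge2\pi/3$. Thus $p\ge1/\sqrt3$ and $q-p>\tan\frac\eta2\ge\sqrt3$, so $p(q-p)>1$. At a first positive angle with $y=\sin\theta$ we would therefore have
\[
y_\theta-\cos\theta=p-2\cos\theta+(q-p)\cos^2\theta>0,
\]
a contradiction. Hence $y>\sin\theta$ on $(0,\theta_1]$ and $\theta_1<\pi/2$. The claim now follows from
\begin{equation}\label{eq:gauss}
\rho'=z\cos\theta,\qquad r^2K=z^2+y\,y_\theta\cot\theta .\qedhere
\end{equation}
\end{proof}

\subsection{The limit at the Schwarzschild singularity}

Write $\eta=\pi-\tau$ and $\theta=\tau\xi$. Then \eqref{eq:riccati} reads
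\[
y_\xi+y\,\tau\cot(\tau\xi)=\tau\cot\tau\;y^2+2\tau\cot\tfrac\tau2\,(1-y^2).
\]
This equation is analytic in $\tau$ up to $\tau=0$, where it becomes
\begin{equation}\label{eq:kasner}
y_\xi+\frac y\xi=4-3y^2,\qquad y(0)=0 .
\end{equation}
The solution of \eqref{eq:kasner} is $y=w_\xi/(3w)$, with $w=\sum_{j\ge0}(3\xi^2)^j/(j!)^2$.

\begin{lemma}\label{lem:kasner}
The solution of \eqref{eq:kasner} has $y_\xi>0$ and reaches $1$ at some $\xi_1\in(1,\frac65)$. On $(0,\xi_1]$, with $z=\sqrt{1-y^2}$,
\begin{equation}\label{eq:kasnerbounds}
\xi>\frac{y}{1+3z^2},\qquad y_\xi\le\frac{1+3z^2}2,\qquad 6\xi^2y_\xi>y^2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $y_\xi(0)=2$, and $y_{\xi\xi}=y/\xi^2>0$ at any zero of $y_\xi$. Hence $y_\xi>0$.

The inequality $y(\frac65)>1$ is equivalent to $\sum_j(j-1.8)c_j>0$, where $c_j=4.32^j/(j!)^2$. The terms $j=0,1$ add up to $-5.256$, and all others are positive. Since $c_2>4.66$, $c_3>2.23$, $c_4>0.6$ and $c_5>0.104$, the terms $2\le j\le5$ add up to more than $5.26$. So $\xi_1<\frac65$.

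The first bound in \eqref{eq:kasnerbounds} restates $y_\xi>0$, and it gives $\xi_1>1$. Integrating $(\xi y)_\xi=\xi(4-3y^2)$ and using that $y$ increases, we get $\frac12(1+3z^2)\le y/\xi\le2$. This proves the second bound.

For the third, the function $P=\xi^2y_\xi-y^2/6$ is positive for small $\xi>0$ and satisfies
\[
P_\xi=(\xi-y/3)\,y_\xi+y\,(1-y^2-6P).
\]
The right-hand side is positive at any zero of $P$ in $(0,\xi_1]$, so there is no first zero.
\end{proof}

\begin{proposition}\label{prop:tube}
For some $r_*>0$, the hypersurface $\mathcal H=\bigcup_{0<r<r_*}S_r$ is spacelike and acausal.
\end{proposition}

\begin{proof}
By symmetry we may consider only $0\le\psi\le\pi/2$. Since $y_\xi>0$, we can write $\xi$ as an analytic function of $y\in[0,1]$ and small $\tau$. By \eqref{eq:curve}, the spheres are parametrized by
\[
\theta=\tau\,\xi,\qquad t=\frac\tau G\,Z,\qquad Z=\int_0^z\frac{\dd\tilde z}{y_\xi},
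\]
where $y_\xi$ is evaluated at $y=\sqrt{1-\tilde z^2}$. Let $\mathcal T$ be the future unit normal of the slice and $\nu$ the outward unit normal of $S_r$ in it. The part of $\partial_\tau$, at fixed $\psi$, that is normal to $S_r$ equals $r(-\mathcal T+U\nu)$, with
\[
U=y\,\partial_\tau(\tau\xi)+z\,G\,\partial_\tau(\tau Z/G).
\]
So $\mathcal H$ is spacelike where $U>1$.

As $\tau\to0$ we have $G\,\partial_\tau(\tau/G)=1+\tau(q-p)\to4$. Hence $U$ converges uniformly to $\xi y+4zZ$, computed from \eqref{eq:kasner}. For this limit, \eqref{eq:kasnerbounds} and Jensen's inequality give
\[
Z\ge\int_0^z\frac{2\,\dd\tilde z}{1+3\tilde z^2}\ge\frac{2z}{1+z^2}\ge z,\qquad
\xi y\ge\frac{1-z^2}{1+3z^2}\ge1-4z^2 .
\]
In the second chain, the first inequality is strict for $z<1$ and the second for $z>0$. So the limit of $U$ exceeds $1$ everywhere, and $U>1$ for small $\tau$.

Let $\mathcal U$ be the union of the balls bounded by the $S_r$ in their slices. Its boundary in $\{r<r_*\}$ is $\mathcal H$. Since $U>1$, a future-directed causal curve can cross $\mathcal H$ only when leaving $\mathcal U$. As $r$ decreases along the curve, it then stays in $\{r<r_*\}$ and cannot re-enter $\mathcal U$. So it meets $\mathcal H$ at most once.
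\end{proof}

\section{Marginally trapped spheres of large area}\label{sec:large}

Throughout this section $a=0$. Our aim is the following statement.

\begin{proposition}\label{prop:large}
The region $\BH_{m,0}$ contains marginally trapped spheres of arbitrarily large area with $\lambda>0$ and $\chi\not\equiv0$.
\end{proposition}

The long part of these spheres comes from the choice $h=-\cot\psi$. Then $\theta$ is constant, and \eqref{eq:curve}--\eqref{eq:psi} reduce to
\begin{equation}\label{eq:neck}
\dot\eta=-\cot\psi,\qquad\dot\psi=-\cot\eta-\sin\psi\cot\theta .
\end{equation}
Differentiation shows that this system has the first integral
\begin{equation}\label{eq:C}
C=\frac{\sin\eta\sin\theta}{\sin\psi}-\cos\eta\cos\theta .
\end{equation}
The point $(\eta,\psi)=(\pi-\theta,\pi/2)$ is an equilibrium with $C=1$, and it corresponds to an infinite cylinder. We first locate the place where $S_r$ crosses the level $C=1$.

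\begin{lemma}\label{lem:junction}
For small $r$ there are angles $\pi-\eta<\theta_-<\theta_+<\min\{\theta_1,\pi/2\}$ such that on $S_r$
\begin{align}
&C(\theta_-)>1>C(\theta_+),\label{eq:J0}\\
&-6\rho\rho''\ge(1-\rho')^2&&\text{for }0\le\theta\le\theta_+,\label{eq:J1}\\
&\sin\theta\tan\tfrac\eta2\cot\psi<\tfrac13(1+2\rho'),\qquad qz^2<y\cot\theta&&\text{for }\theta_-\le\theta\le\theta_+.\label{eq:J2}
\end{align}
\end{lemma}

\begin{proof}
As $\tau\to0$, the function $(C-1)/\tau^2$ converges to $c(\xi)=\xi/y-(1+\xi^2)/2$, where $y$ solves \eqref{eq:kasner}. We have $c(1)>0>c(\xi_1)$. Let $\xi_c=\inf\{\xi>1:c(\xi)<0\}$, which lies in $(1,\xi_1)$. By analyticity, $c$ changes sign at $\xi_c$. On $[1,\xi_c]$ we have
\begin{equation}\label{eq:yz}
y\le\frac{2\xi}{1+\xi^2},\qquad z\ge\frac{\xi^2-1}{\xi^2+1},
\end{equation}
with equality at $\xi_c$.

By \eqref{eq:gauss}, the function $\xi^{-2}\big(-6\rho\rho''-(1-\rho')^2\big)$ converges, uniformly on compact subsets of $[0,\xi_1)$, to
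\[
\xi^{-2}\big(6\xi\,y\,y_\xi-(1-z)^2\big).
\]
This limit equals $24$ at $\xi=0$. On $(0,\xi_c]$ we have $\xi y\le1+z$, trivially for $\xi\le1$ and by \eqref{eq:yz} otherwise. So \eqref{eq:kasnerbounds} yields
\[
6\xi\,y\,y_\xi>\frac{y^4}{\xi y}=\frac{(1-z)^2(1+z)^2}{\xi y}\ge(1-z)^2 .
\]
The limit is therefore positive on $[0,\xi_c]$.

The two inequalities in \eqref{eq:J2} become $2\xi z/y<(1+2z)/3$ and $4\xi z^2<y$. At $\xi_c$, with $d=\xi_c^2-1$, they read $3d^2+3d<2$ and $2d^2<d+2$. Both hold, because $0<d<0.44$ by Lemma~\ref{lem:kasner}.

It remains to choose $\xi_-<\xi_c<\xi_+$ close to $\xi_c$, then $\tau$ small, and to set $\theta_\pm=\tau\xi_\pm$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
Fix $r=r_0$ as in Lemma~\ref{lem:junction}. Let $J$ be the interval of parameters $\sigma$ for which $\theta\in[\theta_-,\theta_+]$ on the first half of $S_{r_0}$. Let $\phi$ be a smooth non-decreasing function equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $\sigma_0\in J$, we follow $S_{r_0}$ from its pole up to $\sigma_0$, and then solve \eqref{eq:curve}--\eqref{eq:psi} with
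\[
h=-\mu\cot\psi,\qquad\mu=\phi\big((\sigma-\sigma_0)/\epsilon\big).
\]
On $[\sigma_0,\sigma_0+\epsilon]$, the variables $\eta,\theta,\psi$ change by $O(\epsilon)$, uniformly in $\sigma_0$. For small $\epsilon$, the inequalities
\[
\eta+\theta>\pi,\qquad\theta<\tfrac\pi2,\qquad0<\psi<\tfrac\pi2,\qquad qz^2<y\cot\theta
\]
persist there. Moreover, the value $C_*(\sigma_0)$ of $C$ at $\sigma_0+\epsilon$ is larger than $1$ at the left endpoint of $J$ and smaller than $1$ at the right one. Let $\sigma_c$ be the largest point of $J$ with $C_*=1$.

\medskip
\noindent\emph{Closing the surface.}
Let $\sigma_0\ge\sigma_c$. Beyond $\sigma_0+\epsilon$ the solution obeys \eqref{eq:neck}. As long as $\psi<\pi/2$, equation \eqref{eq:C} gives $-\cos(\eta+\theta)<C_*\le1$. Hence $\eta+\theta$ stays above $\pi$, so that $p>\cot\theta>0$. Consequently $\psi$ increases and $\eta$ decreases.

If $\sigma_0>\sigma_c$, then $C_*<1$ keeps $\eta+\theta$ away from $\pi$. So $\dot\psi\ge p-\cot\theta$ has a positive lower bound, and $\psi$ reaches $\pi/2$ at a finite $\sigma_*$. Reflection yields a smooth sphere $S$ with $\Theta_\ell=0$, embedded because $\dot t<0$. Its shear is non-zero at the equator, by the computation in \eqref{eq:equator}.

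If $\sigma_0=\sigma_c$, then $\psi=\pi/2$ could only occur at the equilibrium, which is not reached at finite $\sigma$. By continuous dependence, $\sigma_*\to\infty$ as $\sigma_0\searrow\sigma_c$. Since $E=r^2\sin\theta\ge r_0^2\sin\theta_-$ on $[\sigma_0,\sigma_*]$, the area of $S$ tends to infinity.

\medskip
\noindent\emph{The inward expansion.}
On $[\sigma_0,\sigma_*]$ we have $z+hy=(1-\mu)z$ and $hz-y=-(y^2+\mu z^2)/y$. Also
\[
\dot\psi=p(y^2+\mu z^2)+(1-\mu)qz^2-y\cot\theta<p(y^2+\mu z^2).
\]
Using $\dot\mu\ge0$ and $\mu\le y^2+\mu z^2$, we obtain
\[
\dot h\le\frac{\mu\,\dot\psi}{y^2}<p\,(hz-y)^2 .
\]
The other two terms on the right of \eqref{eq:future} are non-negative. Hence $\Theta_n<0$.

\medskip
\noindent\emph{Stability.}
We apply Lemma~\ref{lem:criteria}-$(ii)$. For $\sigma\le\sigma_0$ set $X=(1+2\rho')/3$. The required differential inequality is then exactly \eqref{eq:J1}. Beyond $\sigma_0$, let $X$ solve $\rho X'=-(X-\rho')^2$.

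On $[\sigma_0,\sigma_0+\epsilon]$, the function $\rho'$ is bounded independently of $\epsilon$, so $X$ changes by $O(\epsilon)$. From $\sigma_0+\epsilon$ on,
\[
\rho'=\sin\theta\,\tan\tfrac\eta2\,\cot\psi .
\]
By \eqref{eq:J2}, we thus have $X>\rho'$ at $\sigma_0+\epsilon$ for all $\sigma_0\in J$, provided $\epsilon$ was chosen small enough. Afterwards $\rho'$ decreases to $0$, so $(X-\rho')'\ge-(X-\rho')^2/\rho$. Therefore the decreasing function $X$ stays above $\rho'$. It exists up to the equator and is positive there, so $\lambda(S)>0$.
\end{proof}

\section{Dynamical horizons in Kerr}\label{sec:kerr}

\subsection{Instability near the inner horizon}

\begin{proposition}\label{prop:inner}
Let $0<|a|<m$. If $r$ is close enough to $r_-$, then $\lambda(S_r)<0$ and $\chi\neq0$ almost everywhere on $S_r$.
\end{proposition}

\begin{proof}
Set $x=\cos\eta$ and $Y=y/\sin\eta$. Then \eqref{eq:riccati} becomes
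\[
Y_\theta+Y\cot\theta=-xY^2+Q\big(1-(1-x^2)Y^2\big).
\]
Since $a\ne0$, this is analytic up to $x=-1$, that is, up to $r=r_-$. There the solution is $Y=-w_\theta/w$, where
\[
(\sin\theta\,w_\theta)_\theta=-Q\,w\sin\theta,\qquad w(0)=1 .
\]
There is an angle $\bar\theta\in(0,\pi/2]$ with $w>0$ on $[0,\bar\theta]$ and $(w\sin\theta)_\theta(\bar\theta)<0$. Indeed, if $w>0$ on $[0,\pi/2]$, then $w_\theta(\pi/2)<0$ because $Q>0$. Otherwise we apply the mean value theorem before the first zero of $w$.

As $r\searrow r_-$, we have $Y\to-w_\theta/w$ in $C^1([0,\bar\theta])$. On this interval $y=O(\theta\sin\eta)$, so $\bar\theta<\theta_1$. Moreover $(p-q)y\to-w_\theta/w$. Since $\partial_\eta=-b\sin\eta\,\partial_r$, formulas \eqref{eq:twist} and \eqref{eq:shear} give $|\chi|\to0$ uniformly on $[0,\bar\theta]$.

The normal part of the Killing field $\partial_t$ is $\frac u2(\ell-n)$ with $u=Rz/\rho$. So \eqref{eq:variation} gives $Lu=\frac12|\chi|^2u$. Let $f=e^{-\kappa}u/(b\sin\eta)$, with $\kappa=0$ at the pole. By \eqref{eq:conjugate} and an integration by parts, on the cap $D=\{\theta\le\bar\theta\}$ we have
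\[
I_D(f)=f\,(\rho f)'\big|_{\theta=\bar\theta}+\frac12\int_D|\chi|^2f^2\rho\,\dd s .
\]
The integral tends to zero. On the other hand, in $C^1([0,\bar\theta])$,
\[
\rho f=z\sin\theta\,\exp\Big(-\int_0^\theta(p-q)y\,\dd\vartheta\Big)\longrightarrow w\sin\theta .
\]
Hence $D$ is negative for $r$ close to $r_-$. So is its reflection, and $\lambda(S_r)<0$ by Lemma~\ref{lem:criteria}-$(i)$.

Finally, near the pole $y=\frac{br\sin\eta}{r^2+a^2}\,\theta+O(\theta^3)$, and \eqref{eq:twist} gives
\[
\mathcal D\omega=\frac{6\,m\,a\,b\,r\,(r^2-a^2)\sin\eta}{(r^2+a^2)^2}\,\theta^4+O(\theta^6).
\]
As $r_-<|a|$, this analytic function of $\theta\in[0,\theta_1)$ is non-trivial for $r$ close to $r_-$. By \eqref{eq:shear}, $\chi\ne0$ almost everywhere.
\end{proof}

\subsection{Instability near extremality}

\begin{proposition}\label{prop:extremal}
There is $\alpha_1<1$ such that, for $\alpha_1m<|a|<m$, every axisymmetric spacelike sphere $S\subset\BH_{m,a}$ with $\Theta_\ell=0$ has $\lambda(S)<0$.
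\end{proposition}

The difficulty is that no bound on $h$ is available. The terms containing $h$ describe motion along the null geodesics generated by $\ell$, and we remove them by passing to quantities that are conserved along those geodesics.

\begin{proof}
We may take $m=1$ and $a=\sqrt{1-b^2}$ with $b$ small. All implied constants below are independent of $S$ and $b$. At a pole of $S$, the vector $\ell$ is tangent to the axis. Using the discrete isometries, we may assume that $\sigma=\theta=\psi=0$ at a given pole.

\medskip
\noindent\emph{The meridian near a pole.}
Set $x=\cos\eta$ and $W=\tan\psi/(b\sin\eta)$, so that $z=(1+b^2(1-x^2)W^2)^{-1/2}$. Equations \eqref{eq:curve} and \eqref{eq:psi} become
\begin{equation}\label{eq:W}
\frac{\dd}{\dd\sigma}(\theta,W)=\Big(z,\ \frac Qb-\frac{W\cot\theta}z-bxW^2\Big)+b\,\dot x\,\mathcal V,
\end{equation}
where
\[
\mathcal V=\Big(-zW,\ \frac{a^2\sin\theta\cos\theta}{Az}-\frac QbW\Big).
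\]
By \eqref{eq:Q}, $Q/b=1+O(b)$. The field $\mathcal V$ is smooth in $(\theta,W,x,b)$ up to $|x|=1$ and $b=0$, and it vanishes at $\theta=W=0$.

Let $\Phi(\theta,W,x)$ be the value at $0$ of the solution of $\frac{\dd}{\dd x}(\theta,W)=b\,\mathcal V$ that passes through $(\theta,W)$ at $x$. On the triangle $\mathcal K=\{0\le\theta\le\frac{3\pi}4,\ |W|\le2\theta\}$ and for $|x|\le1$, we have
\[
\Phi(0,0,x)=0,\qquad D\Phi=\mathrm{Id}+O(b),\qquad\partial_x\Phi+b\,D\Phi\cdot\mathcal V=0,
\]
where $D\Phi$ is the derivative in $(\theta,W)$. Put $(\hat\theta,\hat W)=\Phi(\theta,W,x)$ along the meridian. The terms in $\dot x$ then cancel. As long as $(\theta,W)\in\mathcal K$, we obtain
\[
(\hat\theta,\hat W)=(\theta,W)+O(b\theta),\qquad\frac{\dd}{\dd\sigma}(\hat\theta,\hat W)=(1,\ 1-W\cot\theta)+O(b).
\]
For $\sigma\le2\pi/3$, the first component gives $\theta=\sigma(1+O(b))$. The second then gives $\frac{\dd}{\dd\sigma}(\hat W\sin\sigma)=(1+O(b))\sin\sigma$. Therefore
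\begin{equation}\label{eq:cap}
\theta=\sigma\,(1+O(b)),\qquad W=\tan\tfrac\sigma2\,(1+O(b)).
\end{equation}
The meridian starts in $\mathcal K$, since \eqref{eq:W} at the pole gives $\dot\theta=1$ and $\dot W=Q/(2b)$. As $\tan\frac\sigma2\le\sigma$ on $[0,2\pi/3]$, the estimate \eqref{eq:cap} prevents it from leaving $\mathcal K$ or returning to the axis for these $\sigma$. So $S$ contains the cap $D=\{\sigma\le2\pi/3\}$, and \eqref{eq:cap} holds on it.

\medskip
\noindent\emph{The two caps are disjoint.}
By \eqref{eq:cap}, away from the pole we have $\gamma(k,e_1)\,\gamma(T_0,e_1)=yz>0$ on $D$, with $T$ pointing away from the pole. This statement is invariant under the discrete isometries, so it also holds for the cap at the other pole. At a common point the two vectors $T$, and hence the two vectors $T_0$, would be opposite. So there is no common point.

\medskip
\noindent\emph{Each cap is negative.}
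The function
\[
\beta=\frac12\log\frac{\rho^2}{\rho^4+(\omega-4)^2}
\]
is half a Busemann function of the hyperbolic plane with metric $\big((\dd\rho^2)^2+\dd\omega^2\big)/\rho^4$. Hence $\beta'^2\le\rho'^2/\rho^2+\varpi^2$. At $b=0$ we have
\[
\rho^2=\frac{4\sin^2\theta}{1+\cos^2\theta},\qquad\omega=-\frac{8\cos\theta}{1+\cos^2\theta},\qquad e^{2\beta}=\frac18\tan^2\frac\theta2 ,
\]
which is the geodesic describing the extremal horizon in \cite{ADG11}. Thus on $D$
\[
\beta=\log\tan\tfrac\sigma2-\tfrac12\log8+O(b).
\]
Let $\mathfrak s=\int_0^s\rho\,\dd s=\int_0^\sigma E\,\dd\sigma$, and define $\varsigma$ by $\mathfrak s=2(1-\cos\varsigma)$. Since $E=2\sin\sigma\,(1+O(b))$, we have $\varsigma=\sigma(1+O(b))$. Take $f=F/\rho$ with $F=\sin\varsigma$, so that $f(0)^2=\frac12$. From $\beta_{\mathfrak s}^2F^2\ge\beta_{\mathfrak s}-\frac1{4F^2}$ we get
\[
\big(F_{\mathfrak s}^2-\beta_{\mathfrak s}^2F^2\big)\,\dd\mathfrak s\le\Big(\frac1{\sin\varsigma}-\frac{\sin\varsigma}2\Big)\dd\varsigma-\dd\beta .
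\]
The function $\log\tan\frac\varsigma2-\beta$ varies by $O(b)$ on $D$. So the second line of \eqref{eq:I} gives
\[
I_D(f)\le\frac12-\frac{1-\cos(2\pi/3)}2+O(b)=-\frac14+O(b).
\]
For small $b$ both caps are negative, and Lemma~\ref{lem:criteria}-$(i)$ applies.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:schw}]
By Lemmas~\ref{lem:convex} and \ref{lem:tubes}-$(ii)$, each $S_r$ with $r\le m/2$ is a leaf of a dynamical horizon. The isometries of Schwarzschild act transitively on each slice of constant radius, which proves $(i)$. Part $(ii)$ follows from Propositions~\ref{prop:spheres} and \ref{prop:tube}. For $(iii)$, apply Lemma~\ref{lem:tubes}-$(ii)$ to a sphere of Proposition~\ref{prop:large} with area larger than $\mathcal A$, and keep only the leaves close to it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By scaling we may fix $m=1$. Choose $r_0\in(0,r_*)$. The spheres $S_r$ depend smoothly on $(r,a)$ near $(r_0,0)$. For $a=0$ they foliate a spacelike hypersurface by Proposition~\ref{prop:tube}, and they have non-trivial shear by Lemma~\ref{lem:convex}. Both properties persist for small $|a|$ and $r$ near $r_0$, which proves $(i)$. Part $(ii)$ follows from Proposition~\ref{prop:inner} and Lemma~\ref{lem:tubes}-$(iii)$. Part $(iii)$ follows from Proposition~\ref{prop:extremal} and Lemma~\ref{lem:tubes}-$(i)$.
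\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For $a\neq0$ this is Theorem~\ref{thm:main}-$(ii)$. For $a=0$, the horizon of Proposition~\ref{prop:tube} is a dynamical horizon segment by Lemma~\ref{lem:convex}.
\end{proof}

Since the shear is non-trivial, Lemma~\ref{lem:tubes}-$(i)$ gives $\lambda>0$ on the leaves of the dynamical horizons constructed above. If $u$ is the principal eigenfunction, then $\delta_{un}\Theta_\ell=-2\lambda u<0$. This is the outer condition mentioned in the introduction.

\appendix

\section{Derivation of the reduced equations}\label{app}

We prove Lemma~\ref{lem:ode}.

\medskip
\noindent\textbf{The expansions.}
The area of an invariant surface is $2\pi$ times the $\gamma$-length of its meridian. So its expansion along an invariant normal field $V$ is $\gamma(\nabla^\gamma_TV,T)$. For $X=X^0e_0+X^1e_1+X^2e_2$, put $\alpha=X^0\partial_\theta\log E-qX^1$. The connection of $\gamma$ is given by
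\begin{gather*}
E\nabla^\gamma_Xe_0=\alpha\,e_1-pX^2e_2,\qquad
E\nabla^\gamma_Xe_1=\alpha\,e_0+X^2\cot\theta\,e_2,\\
E\nabla^\gamma_Xe_2=-X^2\,(p\,e_0+\cot\theta\,e_1).
\end{gather*}
Take $X=T$, whose components are $(h,\,z+hy,\,hz-y)$. Since $k$ is null,
\[
E\,\gamma(\nabla^\gamma_Tk,T)=E\,\gamma(\nabla^\gamma_Tk,T_0)=\dot\psi+\alpha z-(hz-y)(\cot\theta-py).
\]
Setting this to zero and using $\partial_\theta\log E=\cot\theta+\partial_\theta A/(2A)$ gives \eqref{eq:psi}.

In that case $\nabla^\gamma_TT$ is orthogonal to $T$ and $k$, so it equals $Mk$ for some function $M$. Then $\Theta_n=2\rho M$. From $\gamma(T,e_0)=-h$ we find
\[
EM=\dot h+E\,\gamma(T,\nabla^\gamma_Te_0)=\dot h+\alpha\,(z+hy)-p\,(hz-y)^2 ,
\]
which gives \eqref{eq:future}.

\medskip
\noindent\textbf{The shear and the normal connection.}
Let $\Xi$ be the one-form dual to $\partial_\varphi$, and let $e_\varphi=\partial_\varphi/\rho$. For $X,Y$ orthogonal to $\partial_\varphi$, with $X$ invariant,
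\[
\g(\nabla_{e_\varphi}X,e_\varphi)=X(\log\rho),\qquad\g(\nabla_{e_\varphi}X,Y)=\frac{\dd\Xi(X,Y)}{2\rho}.
\]
The twist potential satisfies $\dd\omega=\pm{*}(\Xi\wedge\dd\Xi)$. If $e_s$ is the $\g$-unit vector along the meridian, this gives
\[
|\dd\Xi(\ell,e_s)|=\frac{|\ell(\omega)|}{\rho},\qquad|\dd\Xi(\ell,n)|=\frac{2|\omega'|}{\rho}.
\]
Hence
\[
\chi(e_\varphi,e_\varphi)=\ell(\log\rho),\qquad|\chi(e_\varphi,e_s)|=\frac{|\ell(\omega)|}{2\rho^2},\qquad|\zeta(e_\varphi)|=\frac{|\omega'|}{2\rho^2}.
\]
The tensor $\chi$ is trace-free, and $\ell=\Sigma^{-1/2}\mathcal D$ on functions of $(\eta,\theta)$. This proves \eqref{eq:shear} and the formula for $\varpi$.

Finally, let $h\equiv0$. Then $\kappa'=\zeta(e_s)$ is the second fundamental form of the slice evaluated on $e_s$ and $\nu$. That form is diagonal in the directions $e_1,e_2$, and its two entries differ by $\Sigma^{-1/2}\partial_\eta\log(E/R)=\Sigma^{-1/2}(p-q)$. Therefore $\dot\kappa=(p-q)yz$.\qed

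\end{document}
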